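\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dnu}{\,\mathrm d\nu}
\newcommand{\err}{\mathfrak e}

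\title{\bfseries A Short Proof of Sharp H\"older Blow-Up\\
for Axisymmetric Euler Without Swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bang and Cheskidov recently proved that an axisymmetric Euler flow without
swirl can blow up in finite time from a compactly supported vorticity that
is smooth off the origin and lies in $C^\alpha$ for all $\alpha<1/3$ at
once. We give a short, self-contained proof, which also covers their
explicit family of data.

We keep their mechanism, in which each pair of vortex rings produces the
strain that activates the next pair. We estimate the angular flux by
integration by parts and a pointwise velocity bound, with no analysis of
the stream kernel. We also show that the rings need not be kept apart.
The cascade then becomes a direct induction on the rings.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

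This paper concerns singularities of the three-dimensional Euler equations
\begin{equation}\label{eq:euler}
 \partial_tU+U\cdot\nabla U+\nabla p=0,\qquad \Div U=0,\qquad U|_{t=0}=U_0
\end{equation}
in the whole space. Our solutions have finite energy and compactly
supported vorticity $\Omega=\curl U$, so that
\begin{equation}\label{eq:bs}
 U(x)=\BS[\Omega](x)=\int_{\R^3}\Omega(y)\times k(x-y)\dd y,
 \qquad k(x)=\frac{x}{4\pi|x|^3}.
\end{equation}

\subsection{Local theory and continuation}\label{subsec:local}

Let $0<\alpha<1$, and let $\Omega_0\in C^\alpha(\R^3)$ be compactly
supported and divergence-free. Then $U_0=\BS[\Omega_0]$ lies in
$C^{1,\alpha}\cap L^2$, and \eqref{eq:euler} has a unique maximal
\emph{classical solution}
$U\in C([0,T_*);L^2)\cap L^\infty_{\rm loc}([0,T_*);C^{1,\alpha})$.
The Beale--Kato--Majda criterion \cite{BKM84} holds in this class:
\begin{equation}\label{eq:bkm}
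 T_*<\infty\quad\Longrightarrow\quad
 \int_0^{T_*}\|\Omega(t)\|_{L^\infty}\dd t=\infty.
\end{equation}
See \cite[Chapter~4]{Che95} and \cite[Chapter~4]{MB02}. In particular,
$T_*$ does not depend on $\alpha$. We import no other theorem about the
Euler equations.

\subsection{Axisymmetry and the exponent \texorpdfstring{$1/3$}{1/3}}

In cylindrical coordinates $(r,\theta,z)$, an axisymmetric velocity
without swirl has the form $U=U^r(r,z)\mathbf e_r+U^z(r,z)\mathbf e_3$.
We write its vorticity as
\[
 \Omega=-rq\,\mathbf e_\theta=q\,(x_2,-x_1,0).
\]
Uniqueness preserves this form, and also oddness of $q$ in $z$. The flow
map $X_t$ commutes with rotations about the axis, so Cauchy's formula
$\Omega(t)\circ X_t=(\nabla X_t)\Omega_0$ becomes
\begin{equation}\label{eq:transport}
 q(t)=q(0)\circ X_t^{-1}.
\end{equation}
This conservation law gives global regularity for smooth data
\cite{UY68}. For compactly supported $C^\alpha$ vorticity, global
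regularity follows from Danchin \cite{Dan07} when $\alpha>1/3$, and from
Shao, Wei, and Zhang \cite{SWZ26} when $\alpha=1/3$.

\subsection{Earlier blow-up constructions}

Blow-up for small $\alpha$ is due to Elgindi \cite{Elg21}, and with finite
energy to Elgindi, Ghoul, and Masmoudi \cite{EGM21}. Each fixed
$\alpha<1/3$ was reached by Shkoller \cite{Shk26}, by Chen, and by Shao,
Wei, Zhang, and Zhang; see \cite[Section~1.3]{BC26} for an account of these
works.

Data made of infinitely many vortex rings were used for ill-posedness in
\cite{KJ22,BC26a}, and for blow-up with small $\alpha$ by C\'ordoba,
Mart\'inez-Zoroa, and Zheng \cite{CMZZ25}. By allowing each ring to deform
strongly, Bang and Cheskidov \cite{BC26} obtained one datum that works for
all $\alpha<1/3$. Theirs is the only earlier proof of this statement that
we know. More recently, Yang \cite{Yan26} used weakly deforming rings to
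produce gradient blow-up with bounded vorticity. His initial vorticity is
continuous but lies in no H\"older class.

\subsection{Main results}

Our aim is a simpler proof of \cite[Theorem~1.1]{BC26}, which reads as
follows.

\begin{theorem}[Finite-time blow-up]\label{thm:main}
There is a divergence-free field
\[
 U_0\in L^2(\R^3)\cap C^\infty(\R^3\setminus\{0\})\cap
 \bigcap_{0<\alpha<1/3}C^{1,\alpha}(\R^3),
\]
axisymmetric without swirl and with compactly supported vorticity, whose
classical solution has $0<T_*<\infty$ and
$\int_0^{T_*}\|\Omega(t)\|_{L^\infty}\dd t=\infty$.
\end{theorem}

Fix any nonzero profile $0\leq f\in C_c^\infty((0,\infty)^2)$, extended to
be odd in its second variable. All our data have the form
\begin{equation}\label{eq:data}
 \Omega_0=\sum_{j\geq1}q_{j,0}\,(x_2,-x_1,0),\qquad
 q_{j,0}=Q_jf(r/R_j,z/H_j).
\end{equation}
Theorem~\ref{thm:main} follows from a criterion on the scales.

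\begin{theorem}[Blow-up criterion]\label{thm:criterion}
There is $N_*=N_*(f)$ with the following property. Given $N_j,K_j\geq1$
and $H_j>0$, set $R_0=1$ and
\begin{equation}\label{eq:parameters}
 R_j=\frac{H_j}{N_jK_j^3},\qquad Q_j=\frac{N_j^{4/3}}{K_jR_j}
 \qquad(j\geq1).
\end{equation}
Suppose that $N_1\geq N_*$, $K_1=1$, and, for all $j\geq1$,
\begin{equation}\label{eq:conditions}
 N_{j+1}\geq N_j^6,\qquad H_j\leq(R_{j-1}/N_j)^4,\qquad
 \log(1/R_{j+1})\leq N_j^{1/30}.
\end{equation}
If the vorticity \eqref{eq:data} lies in $C^\alpha$ for some
$0<\alpha<1$, then $T_*\leq1$.
\end{theorem}

The criterion also yields the explicit family of
\cite[Theorem~1.2]{BC26}.

\begin{corollary}[The Bang--Cheskidov family]\label{cor:family}
Let $\widehat L_j=Y100^{j-1}j!$ and $L_j=(j+1)\widehat L_j$. If $Y$ is
large enough, depending on $f$, then the datum \eqref{eq:data} with
\[
 R_j=e^{-L_j},\qquad H_j=e^{-5\widehat L_j/6},\qquad
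 Q_j=e^{(2L_j+\widehat L_j)/3}
\]
has all the properties in Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}[Comparison with \cite{BC26}]
From \cite{BC26} we take the form of the data, the splitting of the
solution into transported pairs, and the plan of bounding strain from below
through energy, angular flux, and height dissipation. The proof is
simpler in three ways.
\begin{enumerate}
\item Lemma~\ref{lem:flux} replaces the sector mass bounds, logarithmic
estimate, kernel factorization, and symmetrization of
\cite[Section~3]{BC26}. It gives a smaller power of the aspect ratio,
which is still enough.
\item A pair is allowed to mix with the other pairs. We therefore need
none of the lower support bounds, comparison radii, or divergence-free
extensions of \cite[Sections~6--8]{BC26}.
\item While one pair is being studied, the others enter only through
conserved quantities and the outer strain. An ordinary induction thus
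replaces the joint bootstrap over all scales in \cite[Section~8]{BC26}.
\end{enumerate}
Controlling the other rings by conserved quantities is also a feature of
Yang's argument \cite[Lemma~3.2]{Yan26}, where self-interaction is a small
error. Here it is large, so we must also propagate the energy of a pair.
Lemma~\ref{lem:outer} makes this possible.
\end{remark}

\subsection{Idea of the proof}

Near the origin, the outer pairs $i<j$ act on pair $j$ like a linear field
that expands $r$ and compresses $z$. Suppose that they have expanded $r$
by the factor $K_j$. Under the linear flow alone, pair $j$ would now
consist of two opposing jets of radius $\ell=K_jR_j$, length $N_j\ell$, and
vorticity $N_j^{4/3}$. These jets reach the plane $z=0$ in a time of order
$N_j^{-1/3}$, so much of their circulation must leave the cone
$\{r\leq z\}$.

The pair has too little energy for this to happen at distances much larger
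than $N_j^{4/9}\ell$ from the origin. At distances much smaller than
$N_j^{1/2}\ell$, the circulation leaves slowly enough to generate a large
strain on its way out. Since $4/9<1/2$, the two ranges overlap. The
resulting strain is a power of $N_j$, which exceeds $\log K_{j+1}$ and so
activates the next pair. The durations of these steps are summable.

The $C^\alpha$ norm of the $j$-th initial vorticity is of order
$N_j^{4/3+\alpha}H_j^{-\alpha}K_j^{3\alpha-1}$. A very large $K_j$ makes
it small exactly when $\alpha<1/3$.

\subsection{Notation}

Let $\Hh=\{(r,z):r,z>0\}$ and $D=\diag(1,1,-2)$. We write $B_\rho$ for the
open ball of radius $\rho$ about $0$, and $\|\cdot\|_p$ for the norm of
$L^p(\R^3)$. A vector field $V$ is \emph{symmetric} if it is axisymmetric
without swirl, $V^r$ is even in $z$, and $V^z$ is odd in $z$. If such a
field is continuous, then $V^r=0$ on the axis and $V^z=0$ on $\{z=0\}$.

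Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and
$\chi=0$ on $[2,\infty)$. Fix also a standard radial mollifier
$\eta_\delta\geq0$ supported in $B_\delta$. The constants $c,C>0$, and those
implicit in $\lesssim$ and $\sim$, depend only on $f$, $\chi$, and $\eta$.
We enlarge $N_*$ finitely many times to absorb them.

\section{A pair at a fixed time}\label{sec:fixed}

\begin{setup}[A pair]\label{setup:pair}
A \emph{pair} is a nonzero axisymmetric function $q\in C^1_c(\R^3)$ that is
odd in $z$, nonnegative for $z>0$, and supported away from the axis and the
plane $z=0$. We set
\[
 \omega=-rq\,\mathbf e_\theta,\qquad u=\BS[\omega],\qquad
 \dnu=rq\dd r\dd z\ \text{ on }\Hh,\qquad m=\nu(\Hh).
\]
\end{setup}

The field $u$ is $C^1$, symmetric, divergence-free, and $O(|x|^{-2})$ at
infinity. Since $\omega\times u=\Div(u\otimes u)-\frac12\nabla|u|^2$,
every Lipschitz vector field $F$ satisfies
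\begin{equation}\label{eq:lamb}
 \int_{\R^3}F\cdot(\omega\times u)\dd x
 =\int_{\R^3}\Bigl(\tfrac12|u|^2\Div F-u\cdot(\nabla F)u\Bigr)\dd x.
\end{equation}

\subsection{Strain rate and height dissipation}

Let $v(z)=-u^z(0,z)$. On the axis, \eqref{eq:bs} reads
\begin{equation}\label{eq:axis}
 v(z)=\int_\Hh\bigl[P_s(z-w)-P_s(z+w)\bigr]\dnu(s,w),\qquad
 P_s(y)=\frac{s^2}{2(s^2+y^2)^{3/2}}.
\end{equation}
The integrand is nonnegative for $z>0$. We draw two consequences. The first
is contained in \cite[Lemmas~2.1 and~5.1]{BC26}. The second rests on an
identity of Egamberganov and Yao \cite{EY25}; the sign of its left side
goes back to Choi and Jeong \cite{CJ25}.

\begin{lemma}[Strain rate]\label{lem:strain}
For every pair, $\nabla u(0)=bD$, where
\begin{equation}\label{eq:strain}
 0\leq b=\frac32\int_\Hh\frac{r^2z}{|x|^5}\dnu
 \lesssim\|q\|_\infty^{2/3}m^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
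Symmetry and $\Div u=0$ give $\nabla u(0)=bD$ with $2b=v'(0)$.
Differentiating \eqref{eq:axis} gives the formula for $b$. Splitting the
integral at $|x|=\delta$ gives
$b\lesssim\|q\|_\infty\delta+m\delta^{-2}$, and we optimize in $\delta$.
\end{proof}

\begin{lemma}[Height dissipation]\label{lem:height}
For every pair and every $h>0$,
\[
 -\int_\Hh u^z\dnu\gtrsim h^{-1}\,\nu(\{r\leq z\leq h\})^2.
\]
\end{lemma}

\begin{proof}
We have $\dnu=(\partial_ru^z-\partial_zu^r)\dd r\dd z$ and
$\partial_zu^z=-\partial_ru^r-u^r/r$. Integrating by parts, with
$u^z(r,0)=u^r(0,z)=0$, we find
\[
 -\int_\Hh u^z\dnu
 =\frac12\int_0^\infty v^2\dd z-\int_\Hh u^r\partial_zu^z\dd r\dd z
 =\frac12\int_0^\infty v^2\dd z+\int_\Hh\frac{(u^r)^2}{r}\dd r\dd z.
\]
If $s\leq w\leq h$ and $z\in[w,w+s]\subset[0,2h]$, the integrand in
\eqref{eq:axis} is at least $P_s(s)-P_s(2s)\geq1/(8s)$. Hence
$\int_0^{2h}v\dd z\geq\frac18\nu(\{r\leq z\leq h\})$, and the
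Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Velocity bounds}

Part (i) below is the planar-type bound of Gallay and \v Sver\'ak
\cite{GS15}; see also \cite[(2.7)]{Yan26}. Part (iii) is a version for
gradients of the linear approximations in \cite{KS14} and
\cite[Lemma~6.3]{BC26}.

\begin{lemma}[Velocity bounds]\label{lem:velocity}
Let $q$ be a pair supported in $B_1$.
\begin{enumerate}
\item $\|u\|_\infty\lesssim(\|q\|_\infty m)^{1/2}$.
\item $|u-\eta_\delta*u|(x)\leq\|q\|_\infty\,\delta\,(|x|+\delta)$ for all
$x$ and all $\delta>0$.
\item If $0<\delta\leq\sigma\leq1/2$, then
$|\nabla(\eta_\delta*u)-bD|\lesssim\|q\|_\infty\,\sigma\log(1/\delta)$
on $B_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $y=(s\cos\theta,s\sin\theta,w)$ and
$d_\pm^2=(r\pm s)^2+(z-w)^2$. Then
$\int_0^{2\pi}|x-y|^{-2}\dd\theta=2\pi/(d_+d_-)\leq2\pi/(sd_-)$.
Since $|\omega(y)|=s|q|$ and $s\leq1$ on the support, splitting at
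$d_-=\delta$ gives
\[
 |u(x)|\leq\frac12\int_\R\int_0^\infty\frac{s|q|}{d_-}\dd s\dd w
 \leq\pi\|q\|_\infty\delta+\frac m\delta.
\]
Now optimize in $\delta$.

(ii) The kernel $k_\delta=\eta_\delta*k$ is a smooth radial field with
divergence $\eta_\delta$, so $k_\delta(x)=k(x)\int_{B_{|x|}}\eta_\delta$.
Consequently,
\[
 |k-k_\delta|\leq|k|\,\mathbf 1_{B_\delta},\qquad
 |\nabla k_\delta(x)|\lesssim(|x|+\delta)^{-3}.
\]
The claim follows from $\int_{B_\delta}|k|=\delta$ and
$|\omega(y)|\leq\|q\|_\infty|y|$.

(iii) For $x\in B_\sigma$, the left side is at most a constant times
\[
 \|q\|_\infty\int_{B_1}|y|\,\bigl|\nabla k_\delta(x-y)-\nabla k(-y)\bigr|\dd y.
\]
For $|y|\leq2\sigma$, the integrand is
$O\bigl(\sigma(|x-y|+\delta)^{-3}+|y|^{-2}\bigr)$. For $|y|>2\sigma$, we have
$k_\delta=k$ near $x-y$, and the integrand is $O(\sigma|y|^{-3})$ by the
mean value theorem. Each region contributes $O(\sigma\log(1/\delta))$.
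\end{proof}

\section{Angular flux and the large strain estimate}\label{sec:single}

We now follow one pair in an external field that is nearly linear.

\begin{setup}[An evolving pair]\label{setup:evolution}
Let $N\geq N_*$, $K\geq1$, $0<H\leq1$, $R=H/(NK^3)$, and
$Q=N^{4/3}/(KR)$. Let $t_0\geq0$ and $T=t_0+N^{-3/10}\leq1$. On $[0,T]$,
the pair $q(t)$ starts from $Qf(r/R,z/H)$, stays supported in $B_1$, and
is transported by a symmetric divergence-free field
$U\in C([0,T];C^1(\R^3))$. We assume that
\begin{equation}\label{eq:decomposition}
 U=u+W+\err\quad\text{and}\quad|\err|\leq R^2\qquad\text{on }\supp q(t),
\end{equation}
where $W(t)$ is a smooth symmetric field on $\R^3$ with
$\|\nabla W(t)-a(t)D\|_\infty\leq1$. The rate $a$ is continuous, and
$A(t)=\int_0^ta$. We require
\[
 0\leq a\leq N^{3/10},\qquad A(t_0)=\log K.
\]
\end{setup}

The field $W$ need not be divergence-free. Its symmetry gives, for $z\geq0$,
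\begin{equation}\label{eq:W}
 W^r\leq(a+1)r,\qquad W^z\leq(1-2a)z.
\end{equation}
The measure $\nu$ is transported, and $m$ and the norms $\|q\|_p$ are
conserved. With $\ell=KR$, we have
\begin{equation}\label{eq:scales}
 e^{A}\leq eK,\qquad H=K^2N\ell,\qquad
 m\sim QR^2H=QN\ell^3=N^{7/3}\ell^2,\qquad R^2\leq\ell.
\end{equation}

\subsection{Energy}

The next proof adapts \cite[Lemmas~2.2 and~2.4]{BC26} to the decomposition
\eqref{eq:decomposition}.

\begin{lemma}[Energy]\label{lem:energy}
Under Setup~\ref{setup:evolution},
$\|u(t)\|_2\lesssim m(\ell/N)^{1/2}$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $\mathbb P$ be the Leray projection, and let
$G=\int_r^\infty sq(0,s,z)\dd s$. Then $\curl(-G\mathbf e_3)=\omega(0)$, so
$u(0)=\mathbb P(-G\mathbf e_3)$. Since $|G|\lesssim QR^2$ and $\supp G$ has
volume $O(R^2H)$, we get $\|u(0)\|_2\lesssim QR^3H^{1/2}$.

Transport of $q$ means that $\partial_t\omega=\curl(U\times\omega)$, that
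is, $\partial_tu=\mathbb P(U\times\omega)$. Use
\eqref{eq:decomposition}, and then \eqref{eq:lamb} with $F=W$. As $D$ has
trace zero and $-u\cdot Du\leq2|u|^2$,
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2
 =\int_{\R^3}(W+\err)\cdot(\omega\times u)\dd x
 \leq(2a+C)\|u\|_2^2+R^2\|\omega\|_2\|u\|_2.
\]
Here $\|\omega\|_2\leq\|q\|_2\lesssim QRH^{1/2}$. Gronwall's inequality and
\eqref{eq:scales} give
\[
 \|u(t)\|_2\lesssim K^2QR^3H^{1/2}=QN^{1/2}\ell^{7/2}
 \sim m(\ell/N)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Angular flux}

For $z>0$ let $\phi=\chi(2r/z)$, and put $M(t)=\int_\Hh\phi\dnu$. Then
$M\leq\nu(\{r\leq z\})$. The gradient of $\phi$ is homogeneous of degree
$-1$ and is supported in the sector $S=\{z/2\leq r\leq z\}$, where
$r\sim z\sim|x|$.

\begin{lemma}[Angular flux]\label{lem:flux}
Under Setup~\ref{setup:evolution},
$|M'|\lesssim m\,\bigl(N^{-1/20}\,b+N^{-1/60}\bigr)$ on $[0,T]$.
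\end{lemma}

\begin{proof}
Let $\rho=N^{9/20}\ell$ and $g=(1-\chi(|x|/\rho))\nabla\phi$. By transport,
\[
 M'=\int_\Hh\chi(|x|/\rho)\,\nabla\phi\cdot U\dnu+\int_\Hh g\cdot U\dnu.
\]
We will use $|\nabla W|\lesssim N^{3/10}$ and $|W|\lesssim N^{3/10}|x|$.

\emph{The near part.} Apply Lemma~\ref{lem:velocity}(ii) with
$\delta=\ell$, and bound $\eta_\ell*u$ by the Cauchy--Schwarz inequality.
By Lemma~\ref{lem:energy}, on $B_{2\rho}$,
\[
 |u|\lesssim Q\ell\rho+\ell^{-3/2}\|u\|_2
 \lesssim\frac{m}{\ell N^{1/2}}\sim N^{11/6}\ell.
\]
The same bound holds for $U$ on $B_{2\rho}\cap\supp q$, because
$|W|+|\err|\lesssim N^{3/4}\ell$ there. By \eqref{eq:strain},
\[
 \int_{S\cap B_{2\rho}}|x|^{-1}\dnu\leq2\rho\int_S|x|^{-2}\dnu
 \lesssim\rho\,b.
\]
The near part is therefore
$O\bigl(m\rho\,\ell^{-1}N^{-1/2}b\bigr)=O(mN^{-1/20}b)$.

\emph{The far part.} Let $F=(2\pi r)^{-1}g\times\mathbf e_\theta$, extended
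by zero to $z\leq0$. This field is smooth, vanishes on $B_\rho$, and
satisfies $|F|\lesssim|x|^{-2}$ and $|\nabla F|\lesssim|x|^{-3}$. Since
$F\times\omega=qg/(2\pi)$ for $z>0$, every symmetric field $V$ satisfies
\[
 \int_\Hh g\cdot V\dnu=\int_{\R^3}F\cdot(\omega\times V)\dd x.
\]
For $V=u$, identity \eqref{eq:lamb} gives
\[
 \Bigl|\int_\Hh g\cdot u\dnu\Bigr|\lesssim\frac{\|u\|_2^2}{\rho^3}
 \lesssim\frac{m^2\ell}{N\rho^3}\sim mN^{4/3-27/20}=mN^{-1/60}.
\]
For $V=W$, we move the curl off $u$ and use
$|\nabla(W\times F)|\lesssim N^{3/10}|x|^{-2}\mathbf 1_{\{|x|\geq\rho\}}$:
\[
 \Bigl|\int_\Hh g\cdot W\dnu\Bigr|
 =\Bigl|\int_{\R^3}u\cdot\curl(W\times F)\dd x\Bigr|
 \lesssim N^{3/10}\rho^{-1/2}\|u\|_2\lesssim mN^{-1/5}.
\]
Finally, $|\int_\Hh g\cdot\err\dnu|\lesssim mR^2/\rho\leq mN^{-9/20}$.
\end{proof}

\subsection{The large strain estimate}

\begin{theorem}[Large strain]\label{thm:strain}
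Under Setup~\ref{setup:evolution}, $\int_0^Tb\dd t\geq N^{1/30}$.
\end{theorem}

\begin{proof}
Suppose not. On the upper initial support, $r/z\lesssim R/H\leq1/N$, so
$M(0)=m$. Lemma~\ref{lem:flux} gives $|M(t)-m|\lesssim mN^{-1/60}$. Hence
\begin{equation}\label{eq:cone}
 \nu(\{r\leq z\})\geq m/2\qquad\text{throughout }[0,T].
\end{equation}
By \eqref{eq:decomposition} and \eqref{eq:W}, the mean height
$Z=m^{-1}\int_\Hh z\dnu>0$ satisfies
\begin{equation}\label{eq:Z}
 Z'\leq(1-2a)Z+R^2+\frac1m\int_\Hh u^z\dnu.
\end{equation}
The last term is nonpositive by Lemma~\ref{lem:height}, so
$Z(t)\lesssim e^{-2A(t)}H+R^2$. On $[t_0,T]$ we have $e^A\geq K$, and thus
$Z+R^2\leq h/4$ with $h=CN\ell$ for a suitable $C$.

On this interval, Chebyshev's inequality gives $\nu(\{z>h\})\leq m/4$, so
\eqref{eq:cone} gives $\nu(\{r\leq z\leq h\})\geq m/4$. Insert
Lemma~\ref{lem:height} into \eqref{eq:Z}. Since $m/h^2\sim N^{1/3}$,
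\[
 Z'\leq h\bigl(\tfrac14-cN^{1/3}\bigr)\qquad\text{on }[t_0,T].
\]
As $T-t_0=N^{-3/10}$, we conclude that
$Z(T)\leq h(\frac12-cN^{1/30})<0$, a contradiction.
\end{proof}

\section{Interaction estimates and the cascade}\label{sec:cascade}

In this section we prove Theorem~\ref{thm:criterion}. Assume its
hypotheses, and suppose for contradiction that $T_*>1$. Then
$U\in C([0,1];C^1)$ by interpolation. All times below lie in $[0,1]$.

The flow preserves the axis and the plane $z=0$, so each
$q_j(t)=q_{j,0}\circ X_t^{-1}$ is a pair. Denote its associated quantities
by $\omega_j,u_j,m_j,b_j,v_j$. By \eqref{eq:transport},
$\Omega=\sum_j\omega_j$ and $|\Omega|=\sum_j|\omega_j|$. Hence
$U=\sum_ju_j$ by dominated convergence. Set
\[
 a_j=\sum_{i<j}b_i,\qquad A_j(t)=\int_0^ta_j,\qquad \sigma_j=R_{j-1}^2.
\]
From \eqref{eq:parameters} and \eqref{eq:conditions},
\begin{equation}\label{eq:sizes}
 R_j\leq N_j^{-5}K_j^{-3}R_{j-1}^4,\qquad\text{so}\qquad
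 N_j\leq R_j^{-1/5},\quad K_j\leq R_j^{-1},\quad Q_j\leq R_j^{-3/2}.
\end{equation}
Lemma~\ref{lem:strain} gives $b_i\lesssim Q_i(R_i^2H_i)^{1/3}=N_i^{5/3}$.
Since $N_{i+1}\geq N_i^6$, we get $a_j\lesssim N_j^{5/18}$, and therefore
\begin{equation}\label{eq:outerrate}
 0\leq a_j\leq N_j^{3/10}.
\end{equation}

\subsection{Inner pairs}

\begin{lemma}[Inner pairs]\label{lem:inner}
All pairs stay supported in $B_1$, and
\begin{equation}\label{eq:inner}
 \|u_j\|_\infty\lesssim\frac{\sigma_j}{N_j^{2/3}K_j}\quad(j\geq1),\qquad
 \sum_{i>j}\|u_i\|_\infty\leq\frac12R_j^2\quad(j\geq0).
\end{equation}
\end{lemma}

\begin{proof}
As long as $\supp\Omega\subset B_1$, Lemma~\ref{lem:velocity}(i) gives
\[
 \|u_j\|_\infty\lesssim Q_jR_jH_j^{1/2}=N_j^{4/3}H_j^{1/2}/K_j.
\]
Since $H_j^{1/2}\leq\sigma_j/N_j^2$, this proves the first bound. The second
follows by summation, because $\sigma_i\leq R_j^2$ for $i>j$. In
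particular, $\|U\|_\infty\leq1/2$. The support starts in
$B_{CH_1}\subset B_{1/4}$, so it cannot reach $\partial B_1$ by time $1$.
\end{proof}

\subsection{Outer pairs}

A bound on the vorticity of the outer pairs does not control the gradient
of their velocity. Mollifying at a very small scale repairs this at the
cost of a logarithm, and the remainder goes into $\err$.

\begin{lemma}[Outer pairs]\label{lem:outer}
For each $j\geq1$ and each time, there is a smooth symmetric field $W_j$
such that
\[
 \|\nabla W_j-a_jD\|_\infty\leq1,\qquad
 |U-u_j-W_j|\leq R_j^2\quad\text{on }B_{\sigma_j}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:inner}, we may take $W_1=0$. For $j\geq2$, the sum
$\sum_{i<j}q_i$ is a pair with velocity $u_{<j}=\sum_{i<j}u_i$ and strain
rate $a_j$. By \eqref{eq:sizes}, its supremum is $O(R_{j-1}^{-3/2})$.
Take $\delta=R_j^3$ and define
\[
 V=\eta_\delta*u_{<j}-a_jDx,\qquad W_j=a_jDx+\chi(|x|/\sigma_j)V.
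\]
Both fields are smooth and symmetric. By Lemma~\ref{lem:velocity}(iii),
\eqref{eq:conditions}, and \eqref{eq:sizes}, on $B_{2\sigma_j}$,
\[
 |\nabla V|\lesssim R_{j-1}^{1/2}\log(1/R_j)
 \leq R_{j-1}^{1/2}N_{j-1}\leq R_{j-1}^{3/10}.
\]
Since $V(0)=0$, it follows that
$\|\nabla W_j-a_jD\|_\infty\leq CR_{j-1}^{3/10}\leq1$.
On $B_{\sigma_j}$ we have $W_j=\eta_\delta*u_{<j}$, so
Lemma~\ref{lem:velocity}(ii) gives
$|u_{<j}-W_j|\leq CR_{j-1}^{-3/2}R_j^3\leq\frac12R_j^2$. Adding the second
bound in \eqref{eq:inner} completes the proof.
\end{proof}

\begin{lemma}[Support bound]\label{lem:support}
If $A_j(T)\leq\log K_j+1$, then $\supp q_j(t)\subset B_{\sigma_j}$ for
$0\leq t\leq T$.
\end{lemma}

\begin{proof}
Put $\gamma=N_j^{-2/3}\sigma_j$, so that $R_j\leq\gamma/K_j$ and
$H_j\leq\gamma$. A trajectory from the upper initial support therefore has
$r(0)\lesssim\gamma/K_j$ and $0<z(0)\lesssim\gamma$. While it remains in
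$B_{\sigma_j}$, Lemmas~\ref{lem:inner} and~\ref{lem:outer} give, as in
\eqref{eq:W},
\[
 r'\leq(a_j+1)r+C\gamma/K_j,\qquad z'\leq z+C\gamma.
\]
Since $e^{A_j}\leq eK_j$, Gronwall's inequality yields
$r+z\leq C\gamma\leq\sigma_j/2$. So the trajectory never leaves
$B_{\sigma_j}$. The lower support is the mirror image of the upper one.
\end{proof}

\subsection{Induction and finite-time blow-up}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
For large $N_*$ we have $\sum_jN_j^{-3/10}\leq1$. We construct times $t_j$
with
\[
 0\leq t_j\leq\sum_{i<j}N_i^{-3/10},\qquad A_j(t_j)=\log K_j.
\]
Since $K_1=1$, we may take $t_1=0$. Given $t_j$, let
$T_j=t_j+N_j^{-3/10}\leq1$. By \eqref{eq:outerrate},
$A_j(T_j)\leq\log K_j+1$. Lemmas~\ref{lem:inner}--\ref{lem:support} and
\eqref{eq:outerrate} then show that $q_j$ satisfies
Setup~\ref{setup:evolution} on $[0,T_j]$. By Theorem~\ref{thm:strain},
\eqref{eq:conditions}, and \eqref{eq:sizes},
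\begin{equation}\label{eq:step}
 A_{j+1}(T_j)\geq\int_0^{T_j}b_j\dd t\geq N_j^{1/30}\geq\log K_{j+1}.
\end{equation}
The intermediate value theorem now provides $t_{j+1}\in[0,T_j]$.

For $z>0$, formula \eqref{eq:axis} gives
$-U^z(0,z)=\sum_iv_i(z)\geq v_j(z)$. Dividing by $z$ and letting $z\to0$,
we obtain $2b_j\leq\|\nabla U\|_\infty$. Thus \eqref{eq:step} implies
$\int_0^1\|\nabla U\|_\infty\dd t\geq N_j^{1/30}$ for every $j$. This
contradicts $T_*>1$.
\end{proof}

\section{Initial regularity and proof of the main theorem}\label{sec:main}

If $R_j\leq H_j\leq1$, the $j$-th term of \eqref{eq:data} has size
$O(Q_jR_j)$ and gradient $O(Q_j)$. Its $C^\alpha$ norm is therefore
$O(Q_jR_j^{1-\alpha})$. It is also divergence-free and supported in
$B_{CH_j}$. Suppose in addition that
\begin{equation}\label{eq:summable}
 H_j\to0,\qquad\sum_jQ_jR_j^{1-\alpha}<\infty
 \quad\text{for every }0<\alpha<1/3.
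\end{equation}
Then $\Omega_0$ has compact support and lies in all these $C^\alpha$. It
is smooth off the origin, where the sum is locally finite. By
Section~\ref{subsec:local} and interior regularity for
$-\Delta U_0=\curl\Omega_0$, the symmetric field $U_0=\BS[\Omega_0]$ has
the regularity stated in Theorem~\ref{thm:main}. In view of \eqref{eq:bkm},
it remains to check \eqref{eq:conditions} and \eqref{eq:summable}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda_1$ be large and $\lambda_{j+1}=\lambda_j^3$. In
\eqref{eq:parameters}, take
\[
 N_j=e^{\lambda_j},\qquad H_j=N_j^{-5},\qquad K_1=1,\qquad
 K_j=e^{\lambda_j^2}\quad(j\geq2).
\]
Then $R_j=N_j^{-6}K_j^{-3}$, so $\log(1/R_j)\leq4\lambda_j^2$. The three
conditions \eqref{eq:conditions} follow, in order, from
\[
 \lambda_j^3\geq6\lambda_j,\qquad\lambda_j^3\geq16\lambda_j^2,\qquad
 4\lambda_j^6\leq e^{\lambda_j/30}.
\]
These hold for all $j$ once $\lambda_1$ is large. For $j\geq2$ and
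$\alpha<1/3$,
\[
 Q_jR_j^{1-\alpha}=N_j^{4/3+6\alpha}K_j^{3\alpha-1}
 \leq\exp\bigl(4\lambda_j-(1-3\alpha)\lambda_j^2\bigr),
\]
which gives \eqref{eq:summable}. Theorem~\ref{thm:criterion} yields
$T_*\leq1$, and \eqref{eq:bkm} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Here $Q_jR_j^{1-\alpha}=\exp\bigl(-(\frac{j}{3(j+1)}-\alpha)L_j\bigr)$, so
\eqref{eq:summable} holds. The Euler equations are invariant under
$\Omega(t,x)\mapsto\beta\,\Omega(\beta t,\kappa x)$, which replaces
$(R_j,H_j,Q_j)$ by $(R_j/\kappa,H_j/\kappa,\beta\kappa Q_j)$. Make this
replacement with $\beta=e^{17L_1/18}$ and $\kappa=e^{2L_1}$. The new scales
have the form \eqref{eq:parameters} with $N_j^5=Q_j^3R_j^2H_j$ and
$K_j^3=H_j/(N_jR_j)$, that is,
\[
 \log N_j=\frac{17L_1+\widehat L_j}{30},\qquad
 3\log K_j=L_j-\frac56\widehat L_j-\log N_j.
\]
Since $\widehat L_1=L_1/2$, we have $N_1=e^{7L_1/12}$, $K_1=1$, and
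$H_1=e^{-29L_1/12}\leq N_1^{-4}$. For $j\geq1$ we have
$\widehat L_{j+1}=100L_j$ and $L_{j+1}\geq300L_j$. Hence
\[
 6\log N_j\leq\log N_{j+1}\leq4L_j,\qquad K_{j+1}\geq1,\qquad
 \log(1/R_j)\leq3L_j.
\]
It follows that $\log(1/H_{j+1})\geq83L_j\geq4\log(N_{j+1}/R_j)$. Finally,
for large $Y$,
\[
 \log(1/R_{j+1})\leq300(j+1)(j+2)\widehat L_j\leq\widehat L_j^2
 \leq e^{\widehat L_j/900}\leq N_j^{1/30}.
\]
Thus Theorem~\ref{thm:criterion} applies to the rescaled datum, and the
original solution has $T_*\leq\beta<\infty$.
\end{proof}

\end{document}
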